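\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,times,array}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\rni}{r^{\rm ni}}
\newcommand{\rint}{r^{\rm int}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Asymptotically optimal private estimation on large alphabets, with and without interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution on $k$ symbols is to be estimated from $n$ samples released under $\epsilon$-local differential privacy. For fixed $k$ and $\epsilon$, Ye and Barg found the minimax risk up to a factor $1+o(1)$ and showed that subset selection attains it. Their formula ceases to hold when $k$ reaches the order of $\sqrt n$.

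We find the minimax $\ell_u^u$ risk, $1\le u\le2$, up to a factor $1+o(1)$ for all $k$ and $\epsilon$ with $n\gg(e^\epsilon+\epsilon^{-2})\log k$. For non-interactive schemes without shared randomness, it is given by one formula involving a scalar Gaussian problem, and subset selection with a nonlinear estimator is optimal throughout.

We also find the risk of fully interactive protocols on large alphabets, where subset selection turns out to be suboptimal. For every fixed $\epsilon$ and $k\gg\sqrt n$, the optimal mean square error is smaller by an explicit factor $c(\epsilon)<1$. This factor equals $1/\cosh(\epsilon/2)$ for $e^\epsilon\le3$ and tends to $16/27$ as $\epsilon\to\infty$. It is attained in three rounds, with one message per user.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
This paper takes up the question studied by Ye and Barg in \cite{YB17}: how much accuracy must be given up when the distribution of a categorical attribute is learned under local differential privacy \cite{Warner65,Dwork06,KLNRS11}? Each of $n$ users holds a sample from an unknown distribution on $k$ symbols. The users disclose only randomized messages, whose likelihoods under any two values of a sample differ by a factor of at most $e^\epsilon$. We may choose both the randomization and the estimator, and we want to minimize the worst-case expected loss.

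Constant factors matter in this problem because they translate directly into numbers of users. The exact constant is known when $k$ is fixed and $n\to\infty$. That limit describes the problem only as long as the noise in an estimated probability, which is of order $n^{-1/2}$, is small compared with the average probability $1/k$. With a million users, this restricts the alphabet to well under a thousand symbols. Alphabets of words or web addresses are much larger. Our aim is to find the exact constant without this restriction.

\subsection{Existing results}
The order of the risk on small alphabets was found in \cite{DJW18} for small $\epsilon$ and in \cite{YB18} for $e^\epsilon\ll k$. The subset selection mechanism was introduced in \cite{Wang16,YB18}. Its asymptotic optimality for fixed $k$ and $\epsilon$ was proved in \cite{YB17} for the $\ell_2^2$ loss and in \cite{YB19} for the $\ell_u^u$ losses, $1\le u\le 2$. Later work reduced the communication cost by means of block designs \cite{PNL24,Gentle25}, established finite-sample optimality among unbiased estimators \cite{Pan26}, and studied optimal mechanisms for general decision problems on a fixed alphabet \cite{NPL26}. On small alphabets, interaction does not improve the order of the risk \cite{BCO20,ACLST22}. Efficiency of sequentially interactive mechanisms in models of fixed dimension is treated in \cite{Steinberger24}.

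On large alphabets, unbiased estimators are far from optimal, and projection or shrinkage is used instead \cite{KBR16,JG19}. For $\epsilon\le1$, Bassily \cite{Bassily19} bounded the mean square error by $O(\sqrt{\log k/(n\epsilon^2)})$, against the lower bound $\Omega(1/\sqrt{n\epsilon^2})$ of \cite{DJW18}. Order-optimal bounds for sparse distributions, which contain a logarithmic factor of this kind, appear in \cite{AKLS21}. We know of no earlier result that gives the constant for $k\gtrsim\sqrt n$, or decides whether subset selection remains optimal there.

\subsection{Our contributions}
First, we solve the problem of \cite{YB17,YB19} uniformly in the alphabet size (Theorem~\ref{thm:ni}). The answer depends on the ratio of $1/k$ to the noise level, and it covers the range from $k=2$ to $k=e^{o(n)}$. Subset selection is optimal in this entire range, even against schemes that give different users different mechanisms. As a consequence, we obtain the exact leading term of the sample complexity of learning to a fixed $\ell_1$ accuracy (Corollary~\ref{cor:l1}).

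Second, we determine the risk of arbitrary interactive protocols on large alphabets (Theorem~\ref{thm:int}). For fixed $\epsilon$ and $\sqrt n\ll k\le e^{o(n)}$, the optimal mean square errors without and with interaction are asymptotically
\[
\frac{1}{\sinh(\epsilon/2)}\sqrt{\frac{2\log(k/\sqrt n)}{n}}
\qquad\text{and}\qquad
\frac{c(\epsilon)}{\sinh(\epsilon/2)}\sqrt{\frac{2\log(k/\sqrt n)}{n}},
\]
where $c(\epsilon)<1$ is given in closed form. Asymptotically, interaction saves about half of the users at $\epsilon=2$ and almost two thirds of them for large $\epsilon$. For $k\ll\sqrt n$ it saves nothing. We do not determine the interactive risk in the transition window $k\asymp\sqrt n$.

\subsection{Organization of the paper}
Section~\ref{sec:problem} states the problem and recalls the results of Ye and Barg. Section~\ref{sec:overview} presents the theorems and the ideas behind them. Section~\ref{sec:tools} collects common tools, and Sections~\ref{sec:ni} and \ref{sec:int} contain the two proofs. Open questions are listed in Section~\ref{sec:outlook}. The appendices prove the auxiliary statements.

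\section{Problem formulation and existing results}\label{sec:problem}
\textbf{Notation:} We write $[k]=\{1,\dots,k\}$ with $k\ge2$. The probability simplex is $\Delta_k$, the uniform distribution is $p_U$, and $e_j$ is the point mass at $j$. For $A\subseteq[k]$ let $p(A)=\sum_{j\in A}p_j$. Logarithms are natural, and $\gamma=e^\epsilon-1$. The exponent $u\in[1,2]$ is fixed.

\subsection{Problem formulation}
User $i\in[n]$ holds $X_i$, where $X_1,\dots,X_n$ are i.i.d.\ with law $p\in\Delta_k$. An estimator takes values in $\R^k$, and its worst-case risk is
\[
\sup_{p\in\Delta_k}\E_p\sum_{j=1}^k|\hat p_j-p_j|^u .
\]

\begin{definition}
A mechanism $Q$ from $[k]$ to a measurable space is \emph{$\epsilon$-private} if $Q(S|x)\le e^\epsilon Q(S|x')$ for all events $S$ and all $x,x'$. A \emph{non-interactive scheme} consists of $\epsilon$-private mechanisms $Q_1,\dots,Q_n$ that are fixed in advance. User $i$ releases a sample of $Q_i(\cdot|X_i)$, using randomness independent of that of the other users.
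\end{definition}

\begin{definition}\label{def:int}
An \emph{interactive protocol} produces a transcript $z$ whose density given $X_1=x_1,\dots,X_n=x_n$, with respect to some $\sigma$-finite measure, has the form
\[
\prod_{i=1}^nF_i(z,x_i),\qquad\text{where } F_i(z,x)\le e^\epsilon F_i(z,x')\text{ for all }i,z,x,x'.
\]
\end{definition}

Definition~\ref{def:int} covers the fully interactive model \cite{DR19,JMNR19}. In that model public randomness is available, users may speak many times in an adaptively chosen order, and the whole transcript must be $\epsilon$-private in each sample. The factor $F_i$ collects the conditional densities of the messages of user $i$.

Let $\rni$ and $\rint$ be the infima of the worst-case risk over all estimators and over all non-interactive schemes or interactive protocols, respectively. Clearly $\rint\le\rni$. In \cite{YB17} all the $Q_i$ are equal. Our non-interactive upper bound has this property, so Theorem~\ref{thm:ni} also applies to that model.

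\medskip\noindent{\bf Main Problem:} \emph{Find $\rni$ and $\rint$ up to a factor $1+o(1)$ when $k$ and $\epsilon$ may vary with $n$, and find schemes that attain these values.}

\subsection{Previous results}
For $0\le b\le 1$ put
\begin{equation}\label{eq:psi}
\psi(b)=\frac{\gamma^2b(1-b)}{(1+\gamma b)^2},\qquad
I_k=\max_{1\le d\le k-1}\psi\Big(\frac dk\Big),\qquad
I_\infty=\max_{b}\psi(b)=\frac{\gamma^2}{4e^\epsilon}=\sinh^2\frac\epsilon2 .
\end{equation}
The function $\psi$ is unimodal, with its maximum at $b=1/(e^\epsilon+1)$. Hence $I_k$ is attained at an integer $d^*\ge1$ obtained by rounding $k/(e^\epsilon+1)$ up or down. Define
\begin{equation}\label{eq:sigma}
\sigma=\frac{1-1/k}{\sqrt{nI_k}},\qquad \eta=\frac1{k\sigma},\qquad \sigma_\infty=\frac1{\sqrt{nI_\infty}}.
\end{equation}

\begin{definition}[\cite{Wang16,YB18}]
On input $x$, \emph{subset selection} outputs a set $S\subset[k]$ of size $d^*$ with probability proportional to $1+\gamma\one\{x\in S\}$.
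\end{definition}

Let $b=d^*/k$. The probability that $j\in S$ is $b+\Delta(p_j-1/k)$, where $\Delta=\gamma b(1-b)/\big((1+\gamma b)(1-1/k)\big)$. If $T_j$ users report a set containing $j$, then
\begin{equation}\label{eq:emp}
\tilde p_j=\frac1k+\frac{T_j/n-b}{\Delta}
\end{equation}
is unbiased. At $p=p_U$ its variance is $b(1-b)/(n\Delta^2)=\sigma^2$. Thus $\eta$ is the average probability measured in units of the noise.

\begin{theorem}[\cite{YB17,YB19}]
Fix $k$ and $\epsilon$, and let all users apply the same mechanism. As $n\to\infty$, the minimax $\ell_2^2$ risk is $k\sigma^2-O(n^{-14/13})$. For $1\le u\le2$, every fixed mechanism has risk at least $(1-o(1))C_uk\sigma^u$, and subset selection with \eqref{eq:emp} attains this value. Here $C_u=\E|Z|^u$ for a standard normal $Z$.
\end{theorem}

We do not use this theorem in our proofs.

\section{Overview of the results and the main ideas of the proofs}\label{sec:overview}
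\subsection{Main results of the paper}
Asymptotic statements refer to an arbitrary sequence of triples $(n,k,\epsilon)$. Our standing assumption is
\begin{equation}\label{eq:A}
\frac{N}{\log k}\to\infty,\qquad\text{where } N:=ne^{-\epsilon}(1-e^{-\epsilon})^2 .
\end{equation}
This is equivalent to $n\gg(e^\epsilon+\epsilon^{-2})\log k$. For fixed $\epsilon$ it says that $\log k=o(n)$.

Let $Z$ be standard normal and independent of $\theta\sim\pi$. Define
\[
B_u(\pi)=\inf_{\hat\theta}\E\big|\hat\theta(\theta+Z)-\theta\big|^u,\qquad
\beta_u(\eta)=\sup_\pi B_u(\pi),
\]
where the supremum is over finitely supported priors on $[0,\infty)$ with mean at most $\eta$. This is a one-sided version of the minimax Bayes risk of Donoho and Johnstone \cite{DJ94}. With $\lambda(\eta)=\sqrt{2\log(1/\eta)}$, Proposition~\ref{prop:beta} gives
\begin{equation}\label{eq:betalim}
\beta_u(\eta)\to C_u\quad(\eta\to\infty),\qquad \beta_u(\eta)\sim\eta\,\lambda(\eta)^{u-1}\quad(\eta\to0).
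\end{equation}

\begin{theorem}\label{thm:ni}
Under \eqref{eq:A},
\begin{equation}\label{eq:main1}
\rni=(1+o(1))\,k\sigma^u\,\beta_u\Big(\frac1{k\sigma}\Big).
\end{equation}
This value is attained by subset selection, with a suitable function applied to each coordinate of \eqref{eq:emp}.
\end{theorem}

For $k\sigma\to0$ the right-hand side is asymptotic to the value $C_uk\sigma^u$ of Ye and Barg. For $k\sigma\to\infty$ it is asymptotic to $\mu_0^{u-1}$, where
\[
L=\log(k\sigma),\qquad \mu_0=\sigma\sqrt{2L}.
\]
The intermediate range contains the usual regime of learning theory, in which the accuracy is fixed and the alphabet grows.

\begin{corollary}\label{cor:l1}
Fix $\epsilon>0$ and $\alpha\in(0,1)$. The equation $\beta_1(\eta)=\alpha\eta$ has a unique positive root $\eta_\alpha$. As $k\to\infty$, the least $n$ for which the non-interactive minimax $\ell_1$ risk is at most $\alpha$ equals
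\[
(1+o(1))\,\frac{\eta_\alpha^2\,k^2}{\sinh^2(\epsilon/2)} .
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:beta}, $\beta_1(\eta)/\eta$ is continuous and nonincreasing, with limits $1$ and $0$. If it takes the same value at $\eta_1<\eta_2$, then concavity makes $\beta_1$ linear on $[0,\eta_2]$, and that value is $1$. So the root is unique. For $n\sim\eta^2k^2/I_\infty$ the risk \eqref{eq:main1} tends to $\beta_1(\eta)/\eta$, and the risk is nonincreasing in $n$.
\end{proof}

To state the interactive result, define for $f\in[0,1]$
\begin{equation}\label{eq:phi}
\varphi(f)=\begin{cases}
\dfrac{\sqrt{1+\gamma f}+\sqrt{1-\gamma e^{-\epsilon}f}}{e^{\epsilon/2}+e^{-\epsilon/2}}&\text{if } 1+\gamma f\ge\dfrac{\gamma^2}{e^\epsilon+1},\\[3mm]
\dfrac{\sqrt{1+\gamma f}+\sqrt{1+e^\epsilon}}{2e^{\epsilon/2}}&\text{otherwise,}
\end{cases}
\end{equation}
and let
\[
c_u(\epsilon)=\max_{0\le f\le1}(1-f)\,\varphi(f)^{u-1}.
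\]
The function $\varphi$ increases strictly from $\varphi(0)>1/2$ to $\varphi(1)=1$. Therefore $1/2<c_u(\epsilon)<1$ whenever $u>1$.

\begin{theorem}\label{thm:int}
{\rm(a)} If $k\sigma\to0$ and $u=2$, then $\rint=(1+o(1))k\sigma^2$.

{\rm(b)} If \eqref{eq:A} holds and $k\sigma\to\infty$, then
\begin{equation}\label{eq:main2}
\rint=(1+o(1))\,c_u(\epsilon)\,\mu_0^{u-1}=(1+o(1))\,c_u(\epsilon)\,\rni .
\end{equation}
This value is attained by a three-round protocol in which every user sends one message.
\end{theorem}

Part (a) is a short consequence of the Fisher information method of \cite{BCO20}, and we include it for comparison. For the mean square loss, Appendix~\ref{ap:phi} shows that $c(\epsilon):=c_2(\epsilon)$ equals
\begin{equation}\label{eq:c}
c(\epsilon)=\begin{cases}
1/\cosh(\epsilon/2),& e^\epsilon\le3,\\[1mm]
\dfrac{1+\sqrt{1+e^\epsilon}}{2e^{\epsilon/2}},&3\le e^\epsilon\le5+2\sqrt5,\\[3mm]
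\dfrac{(e^\epsilon-y^2)(y+\sqrt{1+e^\epsilon})}{2\gamma e^{\epsilon/2}},&e^\epsilon\ge5+2\sqrt5,
\end{cases}
\end{equation}
where $y=(\sqrt{1+4e^\epsilon}-\sqrt{1+e^\epsilon})/3$. In this regime the risk scales as $n^{-1/2}$, up to a slowly varying factor. An interactive protocol therefore needs a fraction $c(\epsilon)^2+o(1)$ of the users needed without interaction; see Table~\ref{tab:c}.

\begin{table}[h]
\centering
\caption{Asymptotic gain from interaction under mean square loss}\label{tab:c}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\epsilon$&$\to0$&$1$&$2$&$4$&$\to\infty$\\\hline
ratio of risks, $c(\epsilon)$&$1$&$0.887$&$0.717$&$0.608$&$16/27$\\\hline
ratio of sample sizes, $c(\epsilon)^2$&$1$&$0.786$&$0.514$&$0.369$&$0.351$\\\hline
\end{tabular}
\end{table}

\subsection{Main ideas of the proofs}
Under subset selection, $\tilde p_j$ behaves like $p_j$ plus Gaussian noise of level $\sigma$. The upper bound in Theorem~\ref{thm:ni} then follows the Gaussian theory of \cite{DJ94}.

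For the lower bound we reduce to one-dimensional problems along line segments, as in \cite{YB19}. A new difficulty is that a scheme may spread its information unevenly over the symbols. On a large alphabet the risk is not a convex function of this information, so averaging over symbols is not enough. We therefore let the prior depend on the scheme. Its mean $m$ is chosen so that $m_j$ is proportional to the noise level of symbol $j$. These noise levels themselves depend on $m$, and we obtain $m$ from Brouwer's fixed point theorem.

For $k\sigma\to\infty$, the risk comes from probabilities just below the detection threshold $\mu_0$. A mechanism can lower the noise on a set $A$ of symbols by the factor $\varphi(p(A))$ if it ignores all other symbols. An interactive protocol can locate the likeliest symbols approximately and concentrate on a set of them of mass $f$. It then misses mass $1-f$, made up of probabilities below $\varphi(f)\mu_0$. This explains the form of $c_u$. Restricting attention to a likely set was proposed, without a minimax analysis, in \cite{AY24}.

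The converse must deal with protocols whose choice of focus depends on the entire transcript. We plant equal masses at random locations and apply the change of measure used for strong converses in channel coding \cite{VH94}. The reference measure for one planted symbol is formed from other planted symbols that the protocol has found. We then show that the empirical distribution of the $n$ likelihood factors $F_i$ is, up to a small error, a single private mechanism. That mechanism cannot do better than $\varphi$.

\section{Common tools}\label{sec:tools}
The first lemma is a form of the Kantorovich inequality. Its uniform case is the extremal computation in \cite{YB17}.

\begin{lemma}\label{lem:var}
Let $v\in(0,\infty)^k$ satisfy $v_x\le e^\epsilon v_{x'}$ for all $x,x'$. For every $m\in\Delta_k$,
\[
\sum_xm_x\big(v_x-\ip{m,v}\big)^2\le I_\infty\ip{m,v}^2 .
\]
If $m=p_U$, then $I_\infty$ can be replaced by $I_k$.
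\end{lemma}
\begin{proof}
After scaling, $v\in[1,e^\epsilon]^k$. The standard deviation of $v$ under $m$ is convex in $v$ and the mean is linear, so it suffices to check the vertices of this cube. At the vertex $1+\gamma\one_S$, the ratio of the variance to the squared mean is $\psi(m(S))$.
\end{proof}

\begin{lemma}\label{lem:par}
We have $e^\epsilon\sigma_\infty=2/\sqrt N$, and with $b=d^*/k$,
\[
\sigma^2\le\frac{12}N,\qquad \frac{\min(\gamma,k)^2}{nI_k}\le\frac{48}N,\qquad nb(1-b)\ge\frac N{12}.
\]
If \eqref{eq:A} holds and $\eta$ is bounded, then $k\to\infty$ and $\sigma\sim\sigma_\infty$.
\end{lemma}
The proof is in Appendix~\ref{ap:par}. The next four propositions concern a single coordinate. They adapt classical arguments, see \cite{DJ94,IH81}, and are proved in Appendix~\ref{ap:scalar}.

Call a family of independent observations \emph{$\rho$-regular} if their laws are $(1+\theta g_i)P_i$, where the $P_i$ are probability measures and
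\[
\int g_i\,dP_i=0,\qquad|g_i|\le\rho,\qquad\sum_i\int g_i^2\,dP_i\le1 .
\]

\begin{proposition}\label{prop:lower}
The following bounds on the Bayes risk for estimating $\theta$ hold uniformly over $\rho$-regular families.

{\rm(a)} For a fixed finitely supported prior $\pi$ on $[0,\infty)$ and $\rho\to0$, the Bayes risk is at least $B_u(\pi)-o(1)$.

{\rm(b)} Fix $\kappa\in(0,1)$, and let $\eta\to0$ and $\rho\lambda(\eta)\to0$. For the prior with mean $\eta$ and atoms at $0$ and $(1-\kappa)\lambda(\eta)$, the Bayes risk is at least $(1-o(1))\,\eta\,\big((1-\kappa)\lambda(\eta)\big)^{u-1}$. The same holds for the Gaussian observation $\theta+Z$.
\end{proposition}

\begin{proposition}\label{prop:thr}
Fix $\kappa\in(0,1/4]$, and let $\eta\to0$ and $\rho\lambda(\eta)\to0$. Let $Y=\theta+Z$ with $\theta\ge0$. Suppose that $Z$ is standard normal, or that it is a sum of independent centered variables bounded by $\rho$ with $\Var Z\le1+\rho(1+\theta)$. Then, uniformly in $\theta$ and $Z$,
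\[
\E\big|Y\one\{Y>(1+2\kappa)\lambda(\eta)\}-\theta\big|^u\le\theta^u\one\{\theta\le(1+4\kappa)\lambda(\eta)\}+o(1)(\theta+\eta).
\]
\end{proposition}

\begin{proposition}\label{prop:mm}
For all $\eta,\kappa,T>0$ there is a continuous $\hat\theta:\R\to[0,T]$ such that $\E|\hat\theta(\theta+Z)-\theta|^u\le\beta_u(\eta)+\kappa$ for every prior on $[0,T]$ with mean at most $\eta$. Here $Z$ is standard normal.
\end{proposition}

\begin{proposition}\label{prop:beta}
The function $\beta_u$ is positive, nondecreasing, concave and continuous on $(0,\infty)$, and it satisfies \eqref{eq:betalim}.
\end{proposition}

\section{Non-interactive schemes: Proof of Theorem~\ref{thm:ni}}\label{sec:ni}
By passing to subsequences, we may assume that $\eta\to\eta_0\in[0,\infty]$.

\subsection{Reduction of the lower bound to one dimension}
Fix a scheme, and let $q_i(y|x)$ be positive densities of $Q_i$ whose ratios are at most $e^\epsilon$. We suppress the dominating measures. For $m\in\Delta_k$ define
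\[
M_i(y)=\sum_xm_xq_i(y|x),\qquad\chi_{ij}(y)=\frac{q_i(y|j)}{M_i(y)}-1,\qquad J_j(m)=\sum_{i=1}^n\int\chi_{ij}^2M_i .
\]
Then $\int\chi_{ij}M_i=0$. By Lemma~\ref{lem:var}, the following hold pointwise in $y$:
\begin{equation}\label{eq:chi}
-1\le\chi_{ij},\qquad|\chi_{ij}|\le\gamma,\qquad\sum_jm_j\chi_{ij}=0,\qquad\sum_jm_j\chi_{ij}^2\le I_\infty .
\end{equation}
In particular, $\sum_jm_jJ_j(m)\le nI_\infty$. For $m=p_U$ we also have $|\chi_{ij}|\le k$ and $\frac1k\sum_jJ_j(p_U)\le nI_k$.

Fix a small $\delta>0$. Below we choose $m$, a prior $\pi$ on an interval $[0,T]$, and scales $s_j>0$ such that
\begin{equation}\label{eq:sj}
s_j^{-2}\ge(1+\delta)J_j(m),\qquad\omega_{\max}:=T\max_js_j\to0 .
\end{equation}
Let $\theta_1,\dots,\theta_k$ be i.i.d.\ with law $\pi$, and put $\omega_j=s_j\theta_j$. The prior on $\Delta_k$ is the law of
\begin{equation}\label{eq:prior}
p=m+\sum_l\omega_l(e_l-m)
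\end{equation}
if $\sum_l\omega_l\le1$, with $p=m$ otherwise. Put $R_{ij}=1+\sum_{l\ne j}\omega_l\chi_{il}$, and consider the event
\[
\Omega_j=\Big\{\sum_{l\ne j}\omega_l\le1-\delta,\quad\sum_i\int\frac{\chi_{ij}^2M_i}{R_{ij}}\le s_j^{-2}\Big\}.
\]
The first condition in $\Omega_j$ implies $R_{ij}\ge\delta$.

Condition on values of $(\theta_l)_{l\ne j}$ in $\Omega_j$. Once $\omega_{\max}\le\delta$, formula \eqref{eq:prior} applies for all $\theta_j$, and the output of user $i$ has density
\[
M_iR_{ij}\,(1+\theta_jg_i),\qquad g_i=\frac{s_j\chi_{ij}}{R_{ij}} .
\]
This is a $\rho$-regular family in $\theta_j$, with $\rho=\delta^{-1}\sup_{i,j,y}s_j|\chi_{ij}(y)|$. Moreover, $p_j$ equals $(1-m_j)s_j\theta_j$ plus a known constant. Let $\underline B$ be a lower bound on the Bayes risk of $\pi$ in all $\rho$-regular families. Then the worst-case risk of any estimator is at least
\begin{equation}\label{eq:red}
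\underline B\,\sum_{j=1}^kP(\Omega_j)\,(1-m_j)^us_j^u .
\end{equation}
All the $o(1)$ terms in the next two subsections are uniform over schemes.

\subsection{Case 1: $\eta_0=\infty$}
Take $m=p_U$ and $s_j^{-2}=(1+\delta)J_j(m)+\delta nI_k$. Fix a finitely supported $\pi$ with $B_u(\pi)\ge C_u-\delta$. Since $s_j\le2\sigma/\sqrt\delta$, we have $\sum_l\omega_l=O(k\sigma)\to0$. Hence \eqref{eq:sj} holds, $R_{ij}\ge1-o(1)$, and $P(\Omega_j)=1$ eventually.

Lemma~\ref{lem:par} gives $\rho=O(N^{-1/2})$, so Proposition~\ref{prop:lower}(a) applies. By Jensen's inequality,
\[
\sum_js_j^u\ge k\big((1+2\delta)nI_k\big)^{-u/2}.
\]
Thus \eqref{eq:red} is at least $(C_u-\delta-o(1))(1+2\delta)^{-u/2}k\sigma^u$. Now let $\delta\to0$.

\subsection{Case 2: $\eta_0<\infty$}
Here $k\to\infty$ and $\sigma\sim\sigma_\infty$. Define
\[
t_j(m)=\big((1+\delta)J_j(m)+\delta\sigma_\infty^{-2}\big)^{-1/2}.
\]
These functions are positive, and they are continuous on $\Delta_k$ by dominated convergence. By Brouwer's theorem there is $m\in\Delta_k$ with
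\[
m_j=\frac{t_j(m)}{\sum_lt_l(m)}\qquad\text{for all }j.
\]
Write $t_j=t_j(m)$ and $\bar t=\frac1k\sum_jt_j$. The arithmetic--harmonic mean inequality and \eqref{eq:chi} give
\[
\frac1{\bar t^{\,2}}\le\frac{\sum_j1/t_j}{\sum_jt_j}=\sum_jm_jt_j^{-2}\le(1+2\delta)\sigma_\infty^{-2}.
\]
Put $\bar s=\sigma_\infty/\sqrt{1+2\delta}$, so that $\bar s\le\bar t$, and let $s_j=k\bar s\,m_j$. Then
\[
s_j\le t_j\le\sigma_\infty/\sqrt\delta,\qquad\frac1k\sum_js_j=\bar s,\qquad\max_jm_j=O(1/k).
\]

If $\eta_0>0$, fix a finitely supported $\pi$ with mean at most $(1-3\delta)\eta_0$ and $B_u(\pi)\ge\beta_u((1-3\delta)\eta_0)-\delta$. If $\eta_0=0$, let $\pi$ be the prior of Proposition~\ref{prop:lower}(b), with $(1-3\delta)\eta$ in place of $\eta$ and $\kappa=\delta$. In both cases $T=O(\sqrt{\log k})$. By \eqref{eq:A} and Lemma~\ref{lem:par},
\[
e^\epsilon\omega_{\max}=O\big(\sqrt{\log k/N}\big)\to0,\qquad\rho T\to0 .
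\]
So \eqref{eq:sj} holds and Proposition~\ref{prop:lower} applies.

It remains to show that $P(\Omega_j)\to1$ uniformly in $j$. We have $\E\omega_l=am_l$ with a common factor $a$, and eventually $a\le1-2\delta$. Also $\E\omega_l^2\le\omega_{\max}m_l$. Hence $\sum_l\omega_l$ has mean at most $1-2\delta$ and variance at most $\omega_{\max}$. The first condition in $\Omega_j$ therefore holds with probability $1-o(1)$.

By \eqref{eq:chi}, for every $i$ and $y$ the sum $\sum_l\omega_l\chi_{il}$ has mean $0$ and variance at most $\omega_{\max}I_\infty$. Since $I_\infty\le\gamma$,
\[
\E|R_{ij}-1|\le\sqrt{\omega_{\max}\gamma}+\omega_{\max}\gamma=o(1).
\]
Under the first condition, $1/R_{ij}\le1+|R_{ij}-1|/\delta$, and so
\[
\sum_i\int\frac{\chi_{ij}^2M_i}{R_{ij}}\le J_j(m)+\frac1\delta\sum_i\int|R_{ij}-1|\,\chi_{ij}^2M_i .
\]
The last term has expectation $o(1)J_j(m)$. By Markov's inequality it is at most $\delta J_j(m)$ with probability $1-o(1)$. Together with \eqref{eq:sj}, this gives $P(\Omega_j)\to1$.

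Since $\sum_js_j^u\ge k\bar s^u$, the bound \eqref{eq:red} is at least $(1-o(1))(1+2\delta)^{-u/2}k\sigma^u\underline B$. Insert the value of $\underline B$ from Proposition~\ref{prop:lower}, let $\delta\to0$, and use Proposition~\ref{prop:beta}. This proves the lower bound in \eqref{eq:main1}.

\subsection{The upper bound}
Use subset selection, and put
\[
\theta_j=p_j/\sigma,\qquad Y_j=\tilde p_j/\sigma,\qquad Z_j=Y_j-\theta_j,\qquad \rho=(nb(1-b))^{-1/2}.
\]
Then $\sum_j\theta_j=k\eta$, and $\rho=O(N^{-1/2})$ by Lemma~\ref{lem:par}. We have $Z_j=\rho(T_j-\E T_j)$, where $T_j$ is binomial with success probability $b_j=b+\rho b(1-b)(\theta_j-\eta)$. Thus $Z_j$ is a sum of independent centered variables bounded by $\rho$, with variance $b_j(1-b_j)/(b(1-b))$. The $b_j$ have average $b$, so
\begin{equation}\label{eq:varZ}
|\Var Z_j-1|\le\rho|\theta_j-\eta|,\qquad\sum_j\Var Z_j\le k .
\end{equation}
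All the estimates below are uniform in $p$.

\emph{The case $\eta_0=\infty$.} Take $\hat p=\tilde p$. If $\Var Z_j\ge\rho$, the summands of $Z_j/\sqrt{\Var Z_j}$ are bounded by $\sqrt\rho$. The central limit theorem then gives $\E|Z_j|^u\le(C_u+o(1))(\Var Z_j)^{u/2}$. Otherwise $\E|Z_j|^u\le\rho^{u/2}$. By concavity and \eqref{eq:varZ}, the risk is at most $(C_u+o(1))k\sigma^u$.

\emph{The case $\eta_0=0$.} Take $\hat p_j=\sigma Y_j\one\{Y_j>(1+2\kappa)\lambda(\eta)\}$. Since $\lambda(\eta)=O(\sqrt{\log k})$, Proposition~\ref{prop:thr} applies. Summing it over $j$ bounds the risk by
\[
k\sigma^u\eta\,\Big(\big((1+4\kappa)\lambda(\eta)\big)^{u-1}+o(1)\Big).
\]
Let $\kappa\to0$ and use \eqref{eq:betalim}.

\emph{The case $0<\eta_0<\infty$.} Let $\hat\theta$ be given by Proposition~\ref{prop:mm} for the parameters $\eta_0+\kappa$, $\kappa$ and $T$. Take $\hat p_j=\sigma\hat\theta(Y_j)$ if $Y_j\le T/2$, and $\hat p_j=\sigma Y_j$ otherwise. If $\theta_j>T$ and $Y_j\le T/2$, then $|\hat\theta(Y_j)-\theta_j|\le\theta_j\le2|Z_j|$. It follows that
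\[
\frac{|\hat p_j-p_j|^u}{\sigma^u}\le|\hat\theta(Y_j)-\theta_j|^u\one\{\theta_j\le T\}
+|Z_j|^u\one\{\theta_j\le\tfrac T4<Z_j\}+4|Z_j|^u\one\{\theta_j>\tfrac T4\}.
\]
Uniformly over $\theta_j\le T$, the variable $Z_j$ converges to a standard normal $Z$ in law and in second moment. Apply Proposition~\ref{prop:mm} to the empirical distribution of the numbers $\theta_j\one\{\theta_j\le T\}$. It shows that the first terms contribute at most $k(\beta_u(\eta_0+\kappa)+\kappa+o(1))$. The second terms contribute at most $k(\E|Z|^u\one\{Z>T/4\}+o(1))$.

At most $4k\eta/T$ indices have $\theta_j>T/4$, and $\E|Z_j|^u\le3+\rho\theta_j$ eventually. So the third terms contribute at most $k(48\eta/T+4\rho\eta)$. Letting $T\to\infty$ and $\kappa\to0$ completes the proof of Theorem~\ref{thm:ni}. \qed

\section{Interactive protocols: Proof of Theorem~\ref{thm:int}}\label{sec:int}
Fix a protocol, and include any randomness of the estimator in the transcript. Let $P_p$ be the law of the transcript. Outside a set that is null for all inputs, we can write
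\[
F_i(z,x)=\big(\min_{x'}F_i(z,x')\big)\big(1+\gamma a_i(x)\big),\qquad 0\le a_i(x)\le1 .
\]
The dependence of $a_i$ on $z$ is suppressed. Given $p$, put
\[
\bar a_i=\ip{p,a_i},\qquad v_i(x)=\frac{1+\gamma a_i(x)}{1+\gamma\bar a_i},\qquad\text{so that}\qquad\frac{dP_{p'}}{dP_p}=\prod_i\ip{p',v_i}.
\]
Multiplying $P_p$ by $v_i(x)$ gives the law of the transcript when $X_i$ is set to $x$. The same applies to two users at once. Therefore
\begin{equation}\label{eq:orth}
\E_pv_i(x)=1,\qquad\E_pv_i(x)v_{i'}(x')=1\quad(i\ne i').
\end{equation}
A variable with mean $1$ and values in $[e^{-\epsilon},e^\epsilon]$ has variance at most $(e^\epsilon-1)(1-e^{-\epsilon})=4I_\infty$. Hence
\begin{equation}\label{eq:mart}
\E_p\Big(\sum_i(v_i(x)-1)\Big)^2\le4nI_\infty .
\end{equation}

\subsection{Small alphabets: Proof of part (a)}
The upper bound follows from \eqref{eq:varZ}. For the lower bound, use \eqref{eq:prior} with $m=p_U$. Let the $\omega_j$ be i.i.d.\ on $[0,T\sigma]$ with density proportional to $\sin^2(\pi\omega/(T\sigma))$. This density has Fisher information $4\pi^2/(T\sigma)^2$.

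The score for $\omega_j$ is $\sum_i(v_i(j)-\ip{p_U,v_i})$, and its terms are uncorrelated by \eqref{eq:orth}. Also $1=\ip{p,v_i}\ge(1-kT\sigma)\ip{p_U,v_i}$. By Lemma~\ref{lem:var}, the Fisher informations of the $\omega_j$ have average at most $(1+o(1))nI_k$.

Apply the van Trees inequality \cite{GL95} to each $\omega_j$ given the others, and then apply Jensen's inequality. This gives
\[
\rint\ge\frac{k(1-1/k)^2}{(1+o(1))nI_k+4\pi^2/(T\sigma)^2}\ge\frac{k\sigma^2}{1+o(1)+16\pi^2/T^2}.
\]
Let $T\to\infty$. \qed

\subsection{The information available on a set of mass $f$}
For $f\in[0,1]$ define
\begin{equation}\label{eq:If}
I(f)=\max\ \gamma^2\sum_{\tau=0}^1\frac{w_\tau\alpha_\tau(1-\alpha_\tau)}{m_\tau},\qquad m_\tau=1+\gamma\big(f\alpha_\tau+(1-f)\tau\big).
\end{equation}
The maximum is over $w_\tau\ge0$ and $\alpha_\tau\in[0,1]$ such that
\begin{equation}\label{eq:cons}
\sum_\tau w_\tau(1+\gamma\alpha_\tau)=\sum_\tau w_\tau(1+\gamma\tau)=1 .
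\end{equation}

\begin{proposition}\label{prop:phi}
We have $I(f)=I_\infty/\varphi(f)^2$. The function $\varphi$ is concave and strictly increasing, with $\varphi(0)>1/2$ and $\varphi(1)=1$. Also $\varphi(f')-\varphi(f)\le2\sqrt{f'-f}$ for $f\le f'$.
\end{proposition}
The proof is in Appendix~\ref{ap:phi}. The next lemma says that two terms in \eqref{eq:If} are enough. Its splitting step is the reduction to extremal mechanisms of \cite{KOV16}.

\begin{lemma}\label{lem:focus}
Let $w_i\ge0$ and $\alpha_i,\alpha_i'\in[0,1]$ be finite sequences. Put $W=\sum_iw_i(1+\gamma\alpha_i)$ and $W'=\sum_iw_i(1+\gamma\alpha_i')$. Then
\[
\gamma^2\sum_i\frac{w_i\alpha_i(1-\alpha_i)}{1+\gamma(f\alpha_i+(1-f)\alpha_i')}\le\Big(\max(W,W')+\frac{|W-W'|}\gamma\Big)I(f).
\]
\end{lemma}
\begin{proof}
Add a term of weight $|W-W'|/\gamma$, with $(\alpha,\alpha')=(1,0)$ if $W<W'$ and $(\alpha,\alpha')=(0,1)$ otherwise. The left-hand side is unchanged, and both sums become equal to the factor in front of $I(f)$. By homogeneity we may therefore assume that $W=W'=1$.

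Each summand is convex in $\alpha_i'$. Split it into a term of weight $w_i\alpha_i'$ with $\alpha'=1$ and a term of weight $w_i(1-\alpha_i')$ with $\alpha'=0$. Each summand is also concave in $\alpha_i$. Merge all terms with the same $\alpha'$ into one term, whose $\alpha$ is their weighted mean. Neither operation changes $W$ or $W'$, and neither decreases the left-hand side. The result is a feasible point in \eqref{eq:If}.
\end{proof}

From now on we assume \eqref{eq:A} and $k\sigma\to\infty$. By Lemma~\ref{lem:par},
\begin{equation}\label{eq:reg}
L\to\infty,\qquad L/N\to0,\qquad\sigma\sim\sigma_\infty,\qquad e^\epsilon\mu_0=O(\sqrt{L/N})\to0 .
\end{equation}
Fix $\kappa\le1/10$ such that $1/\kappa$ is an integer.

\subsection{The lower bound in part (b)}
Let $f$ attain the maximum in $c_u(\epsilon)$. Then $f\le1/2$, because $c_u(\epsilon)>1/2$. Put $h=(1-3\kappa)\varphi(f)$ and $G=\kappa^{-2}$. Let $s$ be the least multiple of $G$ with $s\ge1/(h\mu_0)$, and let $\mu=1/s$. Then $\mu\sim h\mu_0$.

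Choose $s$ disjoint \emph{blocks} in $[k]$, each of size $K=\lfloor k/s\rfloor$. Since $k\mu\sim h\sqrt{2L}\,e^L$, eventually $K\ge e^L$. Partition the blocks into \emph{groups} of $G$ blocks. In each block $b$ choose a symbol $\xi_b$ uniformly and independently, and set
\[
p=\mu\sum_be_{\xi_b}.
\]

\subsubsection{Reduction to list decoding}
Given an estimator, let $\mathcal L_b$ be the set of symbols $j$ in block $b$ with $\hat p_j\ge\kappa\mu$. If this set has more than $1+\kappa^{-u}$ elements, replace it by the empty set. Say that $b$ is \emph{found} if $\xi_b\in\mathcal L_b$.

If $b$ is not found, then either $\hat p_{\xi_b}<\kappa\mu$, or more than $\kappa^{-u}$ other coordinates in the block are at least $\kappa\mu$. In both cases the block contributes at least $((1-\kappa)\mu)^u$ to the loss. We will show that
\begin{equation}\label{eq:claim}
\text{with probability $1-o(1)$, at most $(f+2\kappa)s$ blocks are found.}
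\end{equation}
The Bayes risk is then at least $(1-o(1))(1-f-2\kappa)(1-\kappa)^u(h\mu_0)^{u-1}$. Letting $\kappa\to0$ gives the lower bound in \eqref{eq:main2}.

\subsubsection{Change of measure}
Let $b$ be a block, and let $D$ be a nonempty set of other blocks in its group. Define
\[
p^{b,D}=p-\mu e_{\xi_b}+\frac\mu{|D|}\sum_{b'\in D}e_{\xi_{b'}} .
\]
This distribution does not depend on $\xi_b$. Therefore
\[
P\Big(b\text{ is found and }\log\frac{dP_p}{dP_{p^{b,D}}}\le(1-\kappa)L\Big)\le e^{(1-\kappa)L}\,\E\,P_{p^{b,D}}(\xi_b\in\mathcal L_b)\le e^{(1-\kappa)L}\frac{1+\kappa^{-u}}K,
\]
and the right-hand side tends to $0$.

Call a group \emph{typical} if the event above occurs for none of its pairs $(b,D)$, and if each of its blocks satisfies
\begin{equation}\label{eq:typ}
\Big|\sum_i\big(v_i(\xi_b)-1\big)\Big|\le L^{1/4}\sqrt{nI_\infty}.
\end{equation}
A group contains at most $G2^G$ pairs $(b,D)$, and $G$ is a constant. By \eqref{eq:mart} and the union bound, each group is typical with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ at most a fraction $\kappa$ of the groups are not typical.

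Fix an outcome with this property, and suppose that more than $(f+2\kappa)s$ blocks are found. We derive a contradiction for all sufficiently late terms of the sequence. The rest of the argument is deterministic.

Discard the groups that are not typical and the groups with fewer than $1/\kappa$ found blocks. This removes at most $2\kappa s$ found blocks. Let $D^*$ be the set of found blocks that remain, so that $|D^*|>fs$.

For $b\in D^*$, let $D$ consist of the other found blocks in its group, and put
\[
\Delta_{ib}=v_i(\xi_b)-\frac1{|D|}\sum_{b'\in D}v_i(\xi_{b'}).
\]
Then $\ip{p^{b,D},v_i}=1-\mu\Delta_{ib}$, and $|\mu\Delta_{ib}|\le\mu\gamma\to0$ by \eqref{eq:reg}. Since the group is typical,
\[
(1-\kappa)L<-\sum_i\log(1-\mu\Delta_{ib})\le\mu\sum_i\Delta_{ib}+(1+o(1))\frac{\mu^2}2\sum_i\Delta_{ib}^2 .
\]
By \eqref{eq:typ}, the linear term is $O(L^{3/4})$. Also $\mu^2/2\sim h^2L/(nI_\infty)$. Consequently
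\begin{equation}\label{eq:energy}
\frac1n\sum_i\Delta_{ib}^2\ge(1-2\kappa)\frac{I_\infty}{h^2}=\frac{1-2\kappa}{(1-3\kappa)^2}\,I(f)\qquad\text{for all }b\in D^* .
\end{equation}

\subsubsection{The empirical mechanism}
Put
\[
w_i=\frac1{n(1+\gamma\bar a_i)},\qquad\alpha_i=\frac1{|D^*|}\sum_{b\in D^*}a_i(\xi_b),\qquad\alpha_i'=\frac{\bar a_i-f\alpha_i}{1-f}.
\]
Since $|D^*|>fs$, the number $\alpha_i'$ is a convex combination of the $a_i(\xi_b)$. In particular, $\alpha_i'\in[0,1]$.

Suppose that the group of $b\in D^*$ has $g\ge1/\kappa$ found blocks. The deviation of $v_i(\xi_b)$ from its mean over these $g$ blocks is $(1-1/g)\Delta_{ib}$. The sum of squares within groups is at most the sum of squares about the overall mean. Moreover, a variable in $[0,1]$ with mean $\alpha_i$ has variance at most $\alpha_i(1-\alpha_i)$. Thus
\[
\frac{(1-\kappa)^2}{|D^*|}\sum_{b\in D^*}\Delta_{ib}^2\le\frac{\gamma^2\alpha_i(1-\alpha_i)}{(1+\gamma\bar a_i)^2}.
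\]
Average over $i$ and use \eqref{eq:energy}:
\begin{equation}\label{eq:contra}
\gamma^2\sum_i\frac{w_i\alpha_i(1-\alpha_i)}{1+\gamma(f\alpha_i+(1-f)\alpha_i')}\ge\frac{(1-\kappa)^2(1-2\kappa)}{(1-3\kappa)^2}\,I(f).
\end{equation}
The coefficient of $I(f)$ is a constant greater than $1$.

Now let $W$ and $W'$ be as in Lemma~\ref{lem:focus}. The number $W$ is the average of $\frac1n\sum_iv_i(\xi_b)$ over $b\in D^*$. By \eqref{eq:typ},
\[
|W-1|\le\zeta:=L^{1/4}\sqrt{I_\infty/n}.
\]
Also $fW+(1-f)W'=1$ and $f\le1/2$, so $|W'-1|\le\zeta$. Both $\zeta$ and $\zeta/\gamma$ are at most $L^{1/4}/\sqrt N$, which tends to $0$. Lemma~\ref{lem:focus} therefore bounds the left-hand side of \eqref{eq:contra} by $(1+o(1))I(f)$. This contradiction proves \eqref{eq:claim}. \qed

\subsection{An optimal protocol}
\subsubsection{The focusing mechanism}
Let $A\subseteq[k]$ and $f\in(0,1)$, and let $w_\tau,\alpha_\tau$ attain the maximum in \eqref{eq:If}. The output is a pair $(\tau,S)$ with $\tau\in\{0,1\}$ and $S\subseteq A$. Its law is
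\begin{equation}\label{eq:mech}
Q(\tau,S|x)=w_\tau\,\alpha_\tau^{|S|}(1-\alpha_\tau)^{|A|-|S|}\times
\begin{cases}1+\gamma\one\{x\in S\},&x\in A,\\ 1+\gamma\tau,&x\notin A.\end{cases}
\end{equation}
By \eqref{eq:cons} these probabilities sum to one, and the mechanism is clearly $\epsilon$-private. For $j\in A$ put
\[
H_j=\frac{\gamma}{I(f)}\cdot\frac{\one\{j\in S\}-\alpha_\tau}{m_\tau}.
\]

\begin{lemma}\label{lem:H}
If the input has law $p$, then $\E H_j=p_j$, $|H_j|\le\gamma/I_\infty$, and
\[
\E H_j^2\le\frac1{I(f)}\Big(\max\Big\{\frac{p(A)}f,\frac{1-p(A)}{1-f}\Big\}+e^\epsilon p_j\Big).
\]
\end{lemma}
\begin{proof}
The bound on $|H_j|$ holds because $m_\tau\ge1$ and $I(f)\ge I_\infty$. For an input $x\ne j$, the indicator $\one\{j\in S\}$ is Bernoulli$(\alpha_\tau)$ given $\tau$, so $\E[H_j|x]=0$. For $x=j$ we get
\[
\E[H_j|j]=\frac{\gamma^2}{I(f)}\sum_\tau\frac{w_\tau\alpha_\tau(1-\alpha_\tau)}{m_\tau}=1 .
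\]
Put $V_\tau=\gamma^2I(f)^{-2}w_\tau\alpha_\tau(1-\alpha_\tau)/m_\tau^2$. The conditional second moment of $H_j$ is $V=\sum_\tau V_\tau(1+\gamma\alpha_\tau)$ for $x\in A\setminus\{j\}$, and $V'=\sum_\tau V_\tau(1+\gamma\tau)$ for $x\notin A$. For $x=j$ it is at most $e^\epsilon\sum_\tau V_\tau$. The claim follows from
\[
\sum_\tau V_\tau\le fV+(1-f)V'=\sum_\tau V_\tau m_\tau=\frac1{I(f)}. \qedhere
\]
\end{proof}

\subsubsection{The three rounds}
Let $\delta=\kappa^2$ and $\mathcal T=\{0,\delta^2,2\delta^2,\dots,2\}$. The rounds use disjoint sets of users.

\emph{Round 1.} A set of $\lfloor\delta n\rfloor$ users apply subset selection, which gives unbiased estimates $\tilde p_j$. Put $\tilde h_j=\tilde p_j/\mu_0$. The server draws independent uniform variables $U_j\in[0,1]$ and announces the nested sets
\[
A_t=\{j:\tilde h_j+\delta U_j>t\},\qquad t\in\mathcal T .
\]

\emph{Round 2.} Another $\lfloor\delta n\rfloor$ users are divided as evenly as possible among the values $t\in\mathcal T$. They report $\one\{X_i\in A_t\}$ by binary randomized response. Let $\hat f_t$ be the resulting unbiased estimate of $p(A_t)$, and let $f_t$ be its projection onto $[\kappa,1-\kappa]$. Define
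\[
\hat t=\min\{t\in\mathcal T:t\ge\varphi(f_t)+8\kappa\},\qquad A=A_{\hat t},\qquad f=f_{\hat t}.
\]
The value $t=2$ satisfies this inequality and $t=0$ does not, so $0<\hat t\le2$.

\emph{Round 3.} The remaining users apply \eqref{eq:mech}. Let $\bar H_j$ be the average of their statistics $H_j$. Put $\sigma'=(1+2\kappa)\varphi(f)\sigma$ and $\eta'=1/(k\sigma')$. The estimate is
\[
\hat p_j=\min(\bar H_j,1)\,\one\{\bar H_j>(1+2\kappa)\sigma'\lambda(\eta')\}\quad(j\in A),\qquad\hat p_j=0\quad(j\notin A).
\]

\subsubsection{The risk}
Write $h_j=p_j/\mu_0$. All the estimates below are uniform in $p$.

Let $\mathcal E$ be the event that $|\hat f_t-p(A_t)|\le\delta$ for all $t\in\mathcal T$. We have $n\tanh^2(\epsilon/2)\ge N/4$, so Hoeffding's inequality gives $P(\mathcal E^c)\le e^{-c_\kappa N}$ eventually, with $c_\kappa>0$. The loss never exceeds $k$, and $\mu_0^{u-1}\ge1/k$. By \eqref{eq:A}, the contribution of $\mathcal E^c$ to the risk is $o(\mu_0^{u-1})$.

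Condition on an outcome of the first two rounds in $\mathcal E$. The maximum in Lemma~\ref{lem:H} is then at most $1+2\kappa$. Put $\theta_j=p_j/\sigma'$ and $Z_j=(\bar H_j-p_j)/\sigma'$. At least $(1-2\delta)n$ users take part in Round 3, and eventually
\[
(1-2\delta)\,nI(f)\,\sigma'^2=(1+o(1))(1-2\delta)(1+2\kappa)^2\ge1+2\kappa .
\]
Hence $\Var Z_j\le1+e^\epsilon\sigma'\theta_j$, where $e^\epsilon\sigma'=O(N^{-1/2})$. The summands of $Z_j$ are $O(\gamma\sigma_\infty)=O(N^{-1/2})$. So Proposition~\ref{prop:thr} applies with $\eta'$ in place of $\eta$.

Eventually $(1+4\kappa)\sigma'\lambda(\eta')\le(\varphi(f)+7\kappa)\mu_0$, and truncation at $1$ does not increase the loss. The conditional risk is therefore at most
\begin{equation}\label{eq:cond}
\sum_{j\notin A}p_j^u+\sum_{j\in A}p_j^u\,\one\{h_j\le\varphi(f)+7\kappa\}+o(\mu_0^{u-1}).
\end{equation}

Call $j$ \emph{bad} if $h_j\le4$ and $|\tilde h_j-h_j|>\delta$, or if $h_j>4$ and $\tilde h_j\le2$. Call it \emph{good} otherwise. By \eqref{eq:varZ}, rescaled to $\lfloor\delta n\rfloor$ users, $\Var\tilde h_j=O\big((1+h_j)/(\delta L)\big)$. Chebyshev's inequality gives $P(j\text{ is bad})=o(1)/(1+h_j)$, and so
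\begin{equation}\label{eq:bad}
\E\sum_{j\text{ bad}}p_j(1+h_j)=o(1).
\end{equation}
Since $p_j^u\le\mu_0^{u-1}p_j(1+h_j)$, the bad symbols contribute $o(\mu_0^{u-1})$ to the expectation of \eqref{eq:cond}.

A good $j\in A$ has $h_j>\hat t-2\delta>\varphi(f)+7\kappa$, so it does not enter the second sum. A good $j\notin A$ has $h_j\le\hat t+\delta$. The total risk is thus at most
\begin{equation}\label{eq:last}
\mu_0^{u-1}\Big(\E\big[(1-p(A))(\hat t+\delta)^{u-1}\one_{\mathcal E}\big]+o(1)\Big).
\end{equation}

It remains to bound $\hat t$ in terms of $p(A)$. Fix $t\in\mathcal T\setminus\{0\}$ and condition on $\tilde h$. The symbols fall into $A_{t-\delta^2}\setminus A_t$ independently, each with probability at most $\delta$. A good symbol that can fall there has $p_j\le4\mu_0$. So the mass of the good symbols in this set has mean at most $\delta$ and variance at most $4\mu_0\to0$. Together with \eqref{eq:bad}, this shows that with probability $1-o(1)$,
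\[
p(A_{t-\delta^2}\setminus A_t)\le2\delta\qquad\text{for all }t\in\mathcal T\setminus\{0\}.
\]
On the intersection of this event with $\mathcal E$, we have $f_{\hat t-\delta^2}\le p(A)+\kappa$. The minimality of $\hat t$ and Proposition~\ref{prop:phi} now give
\[
\hat t<\delta^2+8\kappa+\varphi(f_{\hat t-\delta^2})\le\varphi(p(A))+O(\sqrt\kappa).
\]
Since $\varphi>1/2$, the expectation in \eqref{eq:last} is at most $c_u(\epsilon)+O(\sqrt\kappa)+o(1)$. Letting $\kappa\to0$ proves the upper bound in \eqref{eq:main2}. The second equality in \eqref{eq:main2} follows from Theorem~\ref{thm:ni} and \eqref{eq:betalim}. \qed

\section{Outlook: Open questions}\label{sec:outlook}
\subsection{Interaction in the transition window}
Under mean square loss, the ratio $\rint/\rni$ tends to $1$ for $\eta\to\infty$ and is asymptotic to $c(\epsilon)$ for $\eta\to0$. We do not know its limit for a fixed $\eta$. In that range the uncertainty about each $p_j$ is comparable to $p_j$ itself, and an optimal protocol may have to change its focus continually.

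\subsection{Shared randomness without interaction}
The prior in Section~\ref{sec:ni} depends on the mechanisms. That proof therefore does not cover schemes whose mechanisms are selected by randomness common to all users. On large alphabets their risk lies between $c_u(\epsilon)\rni$ and $\rni$ to first order, and its exact value is open.

\subsection{Second-order terms}
For $k\sigma\to\infty$ our error terms decay only with $\log(k\sigma)$. Finer estimates would be needed to tell how much of the gain in Table~\ref{tab:c} is available at moderate sample sizes.

\appendices
\section{Proof of Lemma~\ref{lem:par}}\label{ap:par}
Directly from the definitions, $nI_\infty=e^{2\epsilon}N/4$ and $e^\epsilon/n\le1/N$. Also
\[
\psi(d/k)=I_\infty\frac{4t}{(1+t)^2},\qquad t=\frac{e^\epsilon d}{k-d}.
\]
Take $d=\lceil k/(e^\epsilon+1)\rceil$, and note that $d\le\lceil k/2\rceil\le2k/3$. If $k\ge e^\epsilon+1$, then $1\le t\le6$. Otherwise $d=1$ and $t>1$, so $4t/(1+t)^2\ge1/t\ge ke^{-\epsilon}/2$. In both cases
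\begin{equation}\label{eq:Ik}
I_k\ge\tfrac13I_\infty\min(1,ke^{-\epsilon}).
\end{equation}
This gives $\sigma^2\le3e^\epsilon/(nI_\infty)\le12/N$.

If $e^\epsilon<k$, then $\gamma^2/(nI_k)\le12e^\epsilon/n$. If $e^\epsilon\ge k$, then $I_\infty\ge e^\epsilon/16$, and so $k^2/(nI_k)\le48k/n\le48e^\epsilon/n$. Next, $b\ge1/(2(e^\epsilon+1))\ge e^{-\epsilon}/4$ and $1-b\ge1/3$. These bounds prove the other two inequalities.

If $\eta$ is bounded, then $k^2\ge c\,nI_k$ for some constant $c>0$. With $y=ke^{-\epsilon}$, inequality \eqref{eq:Ik} gives $y^2\ge cN\min(1,y)/12$. Hence $y\to\infty$. For the above choice of $d$ we then have $t\to1$, so $I_k\sim I_\infty$ and $\sigma\sim\sigma_\infty$. \qed

\section{The scalar problem}\label{ap:scalar}
\emph{Proof of Proposition~\ref{prop:lower}.} Let $\Lambda_\theta=\prod_i(1+\theta g_i)$ be the likelihood ratio.

(a) It suffices to consider a sequence of families with $\sum_i\int g_i^2dP_i\to v\in[0,1]$. Under $\theta=0$, the Lindeberg theorem gives $\sum_ig_i\Rightarrow\sqrt vZ$. Also $\sum_ig_i^2\to v$ in probability, since its variance is at most $\rho^2$. Expanding the logarithm, we obtain
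\[
\Lambda_\theta\Rightarrow\exp(\theta\sqrt vZ-\theta^2v/2)
\]
jointly over the support of $\pi$. The Bayes risk equals $\E_0\min_a\sum_\theta\pi(\theta)\Lambda_\theta|a-\theta|^u$. This is the expectation of a nonnegative continuous function of the likelihood ratios. Its lower limit is therefore at least the Bayes risk for the observation $\sqrt v\,\theta+Z$. As $v\le1$, that risk is at least $B_u(\pi)$.

(b) Write $\mu=(1-\kappa)\lambda(\eta)$ and $\alpha=\eta/\mu$. Under $\theta=\mu$, the variable $\log\Lambda_\mu$ has mean at most $(1+o(1))\mu^2/2$ and variance $O(\mu^2)$. This follows by expanding $\log(1+\mu g_i)$, since $\mu\rho\to0$. It also holds for the Gaussian observation. As $\mu^2/2=(1-\kappa)^2\log(1/\eta)$, we conclude that $\alpha\Lambda_\mu\to0$ in probability under $\theta=\mu$. The Bayes risk equals
\[
\alpha\mu^u\,\E_\mu\min_a\Big(\frac{1-\alpha}{\alpha\Lambda_\mu}|a|^u+|1-a|^u\Big),
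\]
and the minimum tends to $1$ in probability. \qed

\medskip
\emph{Proof of Proposition~\ref{prop:thr}.} Put $t=(1+2\kappa)\lambda(\eta)$ and $z=(1-\kappa)t$. Then $z\ge(1+\kappa/2)\lambda(\eta)$. Considering $Y>t$ and $Y\le t$ separately, we find
\[
|Y\one\{Y>t\}-\theta|^u\le\theta^u\one\{\theta\le(1+\kappa)t\}+|Z|^u\one\{\theta\le\kappa t,\ Z>z\}+(2/\kappa)^u|Z|^u\one\{\theta>\kappa t\}.
\]
In the first term, $(1+\kappa)t\le(1+4\kappa)\lambda(\eta)$. For $\theta>\kappa t$ we have
\[
\E|Z|^u\le3+\rho\theta\le\theta\Big(\frac3{\kappa t}+\rho\Big)=o(1)\,\theta .
\]
For $\theta\le\kappa t$ we have $\Var Z\le1+o(1)$. Hence $\E e^{zZ}\le\exp(z^2e^{z\rho}\Var Z/2)\le\exp((1+o(1))z^2/2)$. When $z^2\ge2$, we also have $|Z|^u\one\{Z>z\}\le z^2e^{z(Z-z)}$. So the second term has expectation at most $z^2\exp(-(1-o(1))z^2/2)=o(\eta)$. \qed

\medskip
\emph{Proof of Proposition~\ref{prop:mm}.} The total variation distance between $\mathcal N(\theta,1)$ and $\mathcal N(\theta',1)$ is at most $|\theta-\theta'|$. Therefore the risk function of any estimator with values in $[0,T]$ is Lipschitz on $[0,T]$, with constant $uT^{u-1}+T^u$. Choose a finite grid in $[0,T]$ that contains $0$ and is so fine that rounding $\theta$ down to the grid changes every such risk by at most $\kappa/2$. Rounding down does not increase the mean of a prior.

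The priors on the grid with mean at most $\eta$ form a polytope. The continuous maps $\R\to[0,T]$ form a convex set. The average risk is linear in the prior, and it is convex and continuous in the estimator. Restricting to continuous estimators does not change the Bayes risk, by Lusin's theorem. By the minimax theorem \cite{Sion58}, some continuous estimator has average risk at most $\beta_u(\eta)+\kappa/2$ for all priors in the polytope. \qed

\medskip
\emph{Proof of Proposition~\ref{prop:beta}.} Positivity and monotonicity are clear, and $\beta_u\le C_u$. The functional $B_u$ is an infimum of linear functionals. So $\beta_u$ is concave, and hence continuous on $(0,\infty)$.

Consider the uniform prior on $[0,T]$ and an observation $y\in[a,T-a]$. On $[y-a,y+a]$ the posterior density is at least the $\mathcal N(y,1)$ density. By symmetry and convexity, the posterior risk is at least $\E|Z|^u\one\{|Z|\le a\}$. Letting $T\to\infty$ and then $a\to\infty$ shows that the Bayes risk tends to $C_u$. By the rounding argument in the preceding proof, finitely supported priors come arbitrarily close to this Bayes risk. This proves the first limit in \eqref{eq:betalim}.

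For the second limit, use Proposition~\ref{prop:lower}(b) as a lower bound, integrate Proposition~\ref{prop:thr} against the prior for an upper bound, and let $\kappa\to0$. \qed

\section{Proof of Proposition~\ref{prop:phi} and of \eqref{eq:c}}\label{ap:phi}
The constraints \eqref{eq:cons} say that $w_0+e^\epsilon w_1=1$ and $w_0\alpha_0=w_1(1-\alpha_1)$. If the last quantity is zero, then so is the objective. Otherwise put
\[
P=1+\gamma f,\qquad R=1-\gamma e^{-\epsilon}f,\qquad X=\frac1{\alpha_0}+\gamma f,\qquad Y=\frac{e^\epsilon}{1-\alpha_1}-\gamma f .
\]
Note that $e^\epsilon R=e^\epsilon+1-P$. The constraints give $w_0\alpha_0=1/(X+Y)$, and \eqref{eq:If} becomes
\[
I(f)=\gamma^2\max_{X\ge P,\ Y\ge e^\epsilon R}\Phi(X,Y),\qquad\Phi(X,Y)=\frac{1+e^{-\epsilon}-P/X-R/Y}{X+Y}.
\]

First maximize over all $X,Y>0$. By the Cauchy--Schwarz inequality, $P/X+R/Y\ge(\sqrt P+\sqrt R)^2/(X+Y)$. The maximum is therefore
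\[
\frac{(1+e^{-\epsilon})^2}{4(\sqrt P+\sqrt R)^2},\qquad\text{attained at}\quad(X,Y)=\frac{2(\sqrt P+\sqrt R)}{1+e^{-\epsilon}}\big(\sqrt P,\sqrt R\big).
\]
This point always satisfies $X\ge P$. It satisfies $Y\ge e^\epsilon R$ if and only if $2\sqrt P\ge\gamma\sqrt R$, which is equivalent to $P\ge\gamma^2/(e^\epsilon+1)$. This gives the first line of \eqref{eq:phi}.

Otherwise, observe that $\Phi$ has convex superlevel sets at positive levels. Moving from a feasible point with $\Phi>0$ towards the unconstrained maximizer, we reach the line $Y=e^\epsilon R$ at a feasible point where $\Phi$ is at least as large. On this line, with $X=P+t$ and $t\ge0$,
\[
\Phi=\frac t{(t+P)(t+e^\epsilon+1)},\qquad\max_{t\ge0}\Phi=\frac1{(\sqrt P+\sqrt{e^\epsilon+1})^2}.
\]
This gives the second line of \eqref{eq:phi}.

Both expressions in \eqref{eq:phi} are concave in $f$ and strictly increasing on $[0,1]$. At the junction $2\sqrt P=\gamma\sqrt R$ they have the same value, and both have derivative $\gamma/(4e^{\epsilon/2}\sqrt P)$. Hence $\varphi$ is concave and strictly increasing. Each expression grows by at most $\sqrt{f'-f}$ between $f$ and $f'$, which gives the stated modulus of continuity. The claims $\varphi(1)=1$ and $\varphi(0)>1/2$ follow by substitution.

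Finally, $(1-f)\varphi(f)$ is log-concave, so any local maximum is global. If $e^\epsilon\le3$, the first line of \eqref{eq:phi} applies to all $f$, and $\varphi'(0)/\varphi(0)=I_\infty\le1/3$. The maximum is then at $f=0$.

If $e^\epsilon>3$, put $y=\sqrt{1+\gamma f}$. In the range of the second line of \eqref{eq:phi},
\[
(1-f)\varphi(f)=\frac{(e^\epsilon-y^2)(y+\sqrt{1+e^\epsilon})}{2\gamma e^{\epsilon/2}}.
\]
The derivative in $y$ has the sign of $e^\epsilon-3y^2-2y\sqrt{1+e^\epsilon}$, whose positive root is the value of $y$ in \eqref{eq:c}. This root is at least $1$ exactly when $e^\epsilon\ge5+2\sqrt5$. In that case it lies in the required range, because $y^2\le e^\epsilon/3\le\gamma^2/(e^\epsilon+1)$. In the remaining case the maximum is again at $f=0$. This proves \eqref{eq:c}. \qed

\begin{thebibliography}{99}
\bibitem{YB17} M.~Ye and A.~Barg, ``Asymptotically optimal private estimation under mean square loss,'' arXiv:1708.00059, 2017.
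\bibitem{Warner65} S.~L. Warner, ``Randomized response: A survey technique for eliminating evasive answer bias,'' \emph{J. Amer. Statist. Assoc.}, vol.~60, 1965.
\bibitem{Dwork06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. TCC}, 2006.
\bibitem{KLNRS11} S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith, ``What can we learn privately?'' \emph{SIAM J. Comput.}, vol.~40, 2011.
\bibitem{DJW18} J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright, ``Minimax optimal procedures for locally private estimation,'' \emph{J. Amer. Statist. Assoc.}, vol.~113, 2018.
\bibitem{YB18} M.~Ye and A.~Barg, ``Optimal schemes for discrete distribution estimation under locally differential privacy,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Wang16} S.~Wang et al., ``Mutual information optimally local private discrete distribution estimation,'' arXiv:1607.08025, 2016.
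\bibitem{YB19} M.~Ye and A.~Barg, ``Optimal locally private estimation under $\ell_p$ loss for $1\le p\le2$,'' \emph{Electron. J. Stat.}, vol.~13, 2019.
\bibitem{PNL24} H.-Y. Park, S.-H. Nam, and S.-H. Lee, ``Exactly optimal and communication-efficient private estimation via block designs,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~5, 2024.
\bibitem{Gentle25} A.~Gentle, ``Necessity of block designs for optimal locally private distribution estimation,'' arXiv:2508.05110, 2025.
\bibitem{Pan26} M.~Pan, ``Strict optimality of frequency and distribution estimation under local differential privacy,'' arXiv:2603.11523, 2026.
\bibitem{NPL26} S.-H. Nam, H.-Y. Park, and S.-H. Lee, ``Optimal privacy-utility trade-offs in LDP: Functional and geometric perspectives,'' arXiv:2605.02319, 2026.
\bibitem{BCO20} L.~P. Barnes, W.-N. Chen, and A.~\"Ozg\"ur, ``Fisher information under local differential privacy,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~1, 2020.
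\bibitem{ACLST22} J.~Acharya, C.~L. Canonne, Y.~Liu, Z.~Sun, and H.~Tyagi, ``Interactive inference under information constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{Steinberger24} L.~Steinberger, ``Efficiency in local differential privacy,'' \emph{Ann. Statist.}, vol.~52, 2024.
\bibitem{KBR16} P.~Kairouz, K.~Bonawitz, and D.~Ramage, ``Discrete distribution estimation under local privacy,'' in \emph{Proc. ICML}, 2016.
\bibitem{JG19} J.~Jia and N.~Z. Gong, ``Calibrate: Frequency estimation and heavy hitter identification with local differential privacy via incorporating prior knowledge,'' arXiv:1812.02055, 2018.
\bibitem{Bassily19} R.~Bassily, ``Linear queries estimation with local differential privacy,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{AKLS21} J.~Acharya, P.~Kairouz, Y.~Liu, and Z.~Sun, ``Estimating sparse discrete distributions under privacy and communication constraints,'' in \emph{Proc. ALT}, 2021.
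\bibitem{DR19} J.~Duchi and R.~Rogers, ``Lower bounds for locally private estimation via communication complexity,'' in \emph{Proc. COLT}, 2019.
\bibitem{JMNR19} M.~Joseph, J.~Mao, S.~Neel, and A.~Roth, ``The role of interactivity in local differential privacy,'' in \emph{Proc. FOCS}, 2019.
\bibitem{DJ94} D.~L. Donoho and I.~M. Johnstone, ``Minimax risk over $\ell_p$-balls for $\ell_q$-error,'' \emph{Probab. Theory Related Fields}, vol.~99, 1994.
\bibitem{AY24} S.~Aydin and S.~Y{\i}ld{\i}r{\i}m, ``Bayesian frequency estimation under local differential privacy with an adaptive randomized response mechanism,'' arXiv:2405.07020, 2024.
\bibitem{VH94} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{IH81} I.~A. Ibragimov and R.~Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{GL95} R.~D. Gill and B.~Y. Levit, ``Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, vol.~1, 1995.
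\bibitem{KOV16} P.~Kairouz, S.~Oh, and P.~Viswanath, ``Extremal mechanisms for local differential privacy,'' \emph{J. Mach. Learn. Res.}, vol.~17, 2016.
\bibitem{Sion58} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, 1958.
\end{thebibliography}
\end{document}
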